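\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section} \swapnumbers

\newtheorem{satz}{Satz}[section]
\newtheorem{theorem}[satz]{Theorem}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{corollary}[satz]{Corollary}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{definition}[satz]{Definition}
\newtheorem{remark}[satz]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Rigidity of finite dimensional L\'evy term structure models]{Rigidity of finite dimensional L\'evy term structure models}
\author{Claude}
\date{Autonomous unpublished manuscript}

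\begin{abstract}
We study term structure models, driven by a L\'evy process with small jumps, whose forward curves move on a finite dimensional analytic manifold. A single manifold suffices, and no structure is imposed on the volatility. We prove that a model with $n$ factors is locally affine with deterministic volatility, unless the cumulant generating function of the L\'evy process solves an algebraic differential equation of order $(n+1)(n+2)/2$. Nothing of this kind holds for a Wiener process. Exceptions do occur: for gamma and tempered stable subordinators we construct explicit non-affine two-factor models with random volatility.
\end{abstract}
\maketitle

\section{Introduction}

The price at time $t$ of a zero coupon bond maturing at $T$ is expressed through the forward rates $f(t,T)$ as
\begin{align*}
P(t,T) = \exp \bigg( -\int_t^T f(t,s) ds \bigg).
\end{align*}
Heath, Jarrow and Morton (HJM) \cite{HJM} model all forward rates simultaneously as It\^o processes. In the extension of Eberlein and Raible \cite{ER} the source of randomness is a L\'evy process $X$, and under a martingale measure the dynamics are
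\begin{align}\label{intro-HJM}
df(t,T) = \partial_T \Psi \bigg( -\int_t^T \sigma(t,s) ds \bigg) dt + \sigma(t,T) dX_t,
\end{align}
where $\Psi$ is the cumulant generating function of $X$; see also \cite{EO}. The state of such a model is a whole curve. For pricing and calibration one wants a finite dimensional realization, that is, the curve should be a function of time and of finitely many factors.

For a driving Wiener process the realization problem was treated in \cite{BS,BL,FT,FT2}. The central result, due to Filipovi\'c and Teichmann, says that realizations are affine. It rests on two hypotheses: the volatility depends on finitely many non-degenerate linear functionals of the curve, and the realization is generic, meaning that it exists for an open set of initial curves. Without genericity there is no such classification. Every diffusion factor model for the short rate lives on a finite dimensional manifold, and as a rule it is not affine and has random volatility.

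For models with jumps, Markovian short rates under deterministic volatility are studied in \cite{ER,GK}, affine short rate equations in \cite{BLo}, and geometric conditions for realizations in \cite{Lue,T-thesis,FTT}. Our starting point is the work of Tappe \cite{T-affine}, continued in \cite{PT}. It concerns generic realizations with affine leaves, and shows that jumps restrict the volatility severely; for instance, a volatility of constant direction is constant on each leaf. In \cite{T-flat} it is shown that small jumps force an invariant manifold to contain line segments. These results leave open which realizations exist if the leaves may be curved.

The present paper addresses this question without genericity and without assumptions on the form of the volatility. For L\'evy processes with small jumps and real analytic realizations we prove the following.
\begin{itemize}
\item If $\Psi$ solves no algebraic differential equation of order $(n+1)(n+2)/2$, then every realization with $n$ factors is of Hull--White type: locally, its volatility is deterministic and of the form $\sum_{i=1}^n c_i(t) \lambda_i(T)$ (Theorem \ref{thm-main}).
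\item If $\Psi$ solves no algebraic differential equation at all, this determines the realizations of every dimension. This is the typical case: any L\'evy process can be brought into it by adding a compound Poisson process of arbitrarily small intensity (Corollary \ref{cor-generic}).
\item A condition on $\Psi$ is needed. Gamma and tempered stable subordinators drive explicit two-factor models with random volatility, whose leaves lie in no finite dimensional affine space (Theorem \ref{thm-example}).
\end{itemize}
We do not determine the exact class of exceptional L\'evy processes. The cumulant generating functions of the usual parametric families solve equations of low order, so that Theorem \ref{thm-main} does not apply to them. For those which are not algebraic functions, we obtain the same conclusion when the volatility has finitely many deterministic directions (Theorem \ref{thm-direction}).

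Let us describe the idea of the proof. Because of the small jumps, the logarithmic bond prices solve an overdetermined system of partial differential equations on the manifold, in which $\Psi$ is the only nonlinearity. If $\Psi$ solves no differential equation, its derivatives can be varied independently, and the linearized system must remain solvable for a rapidly oscillating right-hand side. One of the resulting transport equations can be integrated explicitly. For random volatility, its solution contradicts the normalization $P(T,T) = 1$. The tools are classical: K\"ahler differentials as used by Ax \cite{Ax}, common multiples of differential operators in the sense of Ore \cite{Ore}, and formal oscillatory solutions as in Lax \cite{Lax}. From \cite{T-affine} we take the idea of confining $\Psi$ of the bond volatility to a finite dimensional space, and from \cite{T-flat} the line segments.

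The text is arranged as follows. Section \ref{sec-model} fixes the model, and Section \ref{sec-foliations} translates invariance into differential equations. Section \ref{sec-nec} contains the main theorem, and Section \ref{sec-suff} the constructions. Deterministic direction volatilities are the subject of Section \ref{sec-direction}. The algebraic lemmas are collected in Appendix \ref{app}.

\section{Presentation of the term structure model}\label{sec-model}

In this section, we fix the model and our standing assumptions. On a filtered probability space with the usual conditions, let $X$ be a real-valued L\'evy process with L\'evy measure $F$. A Gaussian part is allowed. We assume throughout that $X$ has \emph{small jumps}, that is,
\begin{align}\label{small-jumps}
F( \{ \xi : 0 < |\xi| < \epsilon \} ) > 0 \quad \text{for all $\epsilon > 0$.}
\end{align}
This includes compound Poisson processes whose jump density is positive on one side of the origin. We also assume that $\Psi(u) := \log \mathbb{E}[\exp(u X_1)]$ is finite on a neighborhood of a compact interval $K$ with $0 \in {\rm Int}\, K$. There $\Psi$ is real analytic, and $\Psi(0) = 0$.

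\begin{definition}
We say that $\Psi$ \emph{solves an algebraic differential equation of order $k$} if there is a polynomial $R \neq 0$ such that
\begin{align*}
R(u,\Psi(u),\Psi'(u),\ldots,\Psi^{(k)}(u)) = 0 \quad \text{for all $u \in K$.}
\end{align*}
We do not require that $\Psi^{(k)}$ actually occurs. If this holds with $k=0$, then $\Psi$ is called \emph{algebraic}. If it holds for no $k$, then $\Psi$ is called \emph{hypertranscendental}.
\end{definition}

As in \cite{Fil,T-affine}, for $\beta > 0$ let $H_\beta$ be the Hilbert space of absolutely continuous functions $h : \R_+ \to \R$ with
\begin{align*}
\| h \|_\beta^2 := |h(0)|^2 + \int_0^\infty |h'(x)|^2 \exp(\beta x) dx < \infty,
\end{align*}
and let $H_\beta^0$ consist of those $h$ which vanish at infinity. Point evaluations are continuous on $H_\beta$, and the shifts form a strongly continuous semigroup. We fix $0 < \beta < \beta'$. A \emph{volatility} is a measurable mapping $\sigma : \R_+ \times H_\beta \to H_{\beta'}^0$ such that $-\int_0^x \sigma(t,h)(y) dy \in K$ for all $t,h,x$. The forward curves $r_t(x) = f(t,t+x)$ follow the HJMM (Heath--Jarrow--Morton--Musiela) equation
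\begin{align}\label{HJMM}
dr_t = \bigg( \frac{d}{dx} r_t + \frac{d}{dx} \Psi \Big( -\int_0^\bullet \sigma(t,r_t)(y) dy \Big) \bigg) dt + \sigma(t,r_{t-}) dX_t.
\end{align}
By a \emph{solution} we mean an adapted c\`adl\`ag process $r$ in $H_\beta$ whose forward rates $f(t,T) = r_t(T-t)$ satisfy (\ref{intro-HJM}) with $\sigma(t,T) = \sigma(t,r_{t-})(T-t)$ for every $T$. This is the mild form of (\ref{HJMM}), evaluated at single maturities. In particular, $\Delta r_t = \sigma(t,r_{t-}) \Delta X_t$.

\section{Invariant analytic foliations}\label{sec-foliations}

In this section, we define realizations with curved leaves and derive the differential equations which they satisfy. A function is called analytic on a set if it is real analytic on an open neighborhood of that set.

\begin{definition}\label{def-foliation}
A set $\cM \subset \R_+ \times H_\beta$ is an \emph{analytic foliation with $n$ factors} for $\sigma$ if there are a relatively open set $\cU \subset \R_+ \times \R^n$, a curve $h^* \in H_\beta$, and analytic functions $G$ and $S$ on $\{ (t,z,T) : (t,z) \in \cU,\ T \geq t \}$ such that, with $\phi(t,z) := h^*(t+\bullet) + G(t,z,t+\bullet)$, the following conditions hold:
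\begin{enumerate}
\item The mapping $(t,z) \mapsto (t,\phi(t,z))$ is a homeomorphism from $\cU$ onto $\cM$.
\item For each $(t,z) \in \cU$ the functions $\partial_{z_i} G(t,z,\cdot)$, $i = 1,\ldots,n$, are linearly independent.
\item $\sigma$ is continuous on $\cM$, and $\sigma(t,\phi(t,z)) = S(t,z,t+\bullet)$.
\end{enumerate}
The sets $\cM_t := \{ h : (t,h) \in \cM \}$ are its \emph{leaves}.
\end{definition}

The curve $h^*$ allows for initial curves which are not analytic. Time-homogeneous factor models correspond to the case where $\phi$ and $\sigma$ do not depend on $t$.

\begin{definition}\label{def-realization}
Let $\cM$ be an analytic foliation with $n$ factors.
\begin{enumerate}
\item $\cM$ is a \emph{realization with $n$ factors} if each $(t_0,h_0) \in \cM$ has an open neighborhood $\cN$ in $\R_+ \times H_\beta$ with the following property. There is a solution $r$ of (\ref{HJMM}) with $r_{t_0} = h_0$, defined up to and including the first exit time $\tau$ of $(t,r_t)$ from $\cN$, such that $(t,r_t) \in \cM$ for $t < \tau$.
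\item The realization is \emph{of Hull--White type} if for each $(t_0,h_0) \in \cM$, after shrinking $\cN$, there are deterministic analytic functions $c_i, \lambda_i$ such that almost surely
\begin{align}\label{HW}
\sigma(t,r_t)(T-t) = \sum_{i=1}^n c_i(t) \lambda_i(T) \quad \text{for $t_0 \leq t < \tau$ and $T \geq t$.}
\end{align}
\end{enumerate}
\end{definition}

If (\ref{HW}) holds, then up to time $\tau$ we have
\begin{align}\label{HW-rates}
f(t,T) = \psi(t,T) + \sum_{i=1}^n \lambda_i(T) \int_{t_0}^t c_i(s) dX_s
\end{align}
with a deterministic function $\psi$, so the solution moves on affine spaces.

For the rest of this section, let $\cM$ be a realization with $n$ factors, and fix $p_0 = (t_0,z_0) \in \cU$. We choose maturities $T_1,\ldots,T_n > t_0$ for which the matrix $(\partial_{z_i} G(p_0,T_l))$ is invertible, and use the values $G(t,z,T_i)$ as new coordinates. Thus we work on a neighborhood $I \times O$ of $p_0$, where $I$ is an interval with $\sup I < \min_i T_i$, the set $O$ is open and convex, and
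\begin{align}\label{coordinates}
G(t,z,T_i) = z_i, \quad i = 1,\ldots,n.
\end{align}
We write $p = (t,z)$, $\partial_0 = \partial_t$ and $\partial_i = \partial_{z_i}$, and introduce the analytic functions
\begin{align*}
Y(p,T) &:= -\int_t^T G(p,s) ds, & \varrho(p) &:= G(p,t), \\
B(p,T) &:= -\int_t^T S(p,s) ds, & \alpha(p,T) &:= \partial_T \Psi(B(p,T)).
\end{align*}
Up to deterministic terms, $Y$ is the logarithmic bond price and $\varrho$ is the short rate. The function $B$ is the bond volatility. We also introduce the vector fields
\begin{align*}
e := \sum_{i=1}^n S(p,T_i) \partial_i \quad \text{and} \quad \mu := \partial_0 + \sum_{i=1}^n \alpha(p,T_i) \partial_i,
\end{align*}
and denote by $e(p) \in \R^n$ the coefficient vector of $e$. Vector fields always act on the variable $p$, with $T$ held fixed.

\begin{proposition}\label{prop-equations}
Whenever $(t,z) \in I \times O$ and $z + \xi e(t,z) \in O$, we have
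\begin{align}\label{lines}
G(t,z + \xi e(t,z),T) = G(t,z,T) + \xi S(t,z,T).
\end{align}
Moreover, we have $eG = S$ and $\mu G = \alpha$, and consequently
\begin{align}\label{system}
eY = B, \qquad \mu Y = \varrho - \Psi(B), \qquad B(t,z,t) = 0.
\end{align}
\end{proposition}

\begin{proof}
Let $p = (t,z) \in I \times O$, put $h := \phi(p)$, and let $r$, $\cN$, $\tau$ belong to the starting point $(t,h)$. Being locally compact, $\cM$ is locally closed. Choose $\epsilon > 0$ such that the closed $\epsilon$-ball around $(t,h)$ lies in $\cN$ and meets $\cM$ in a closed set covered by our coordinates.

Let $\xi \neq 0$ be a point in the support of $F$ with $|\xi| \, \| \sigma(t,h) \|_\beta < \epsilon$. For $0 < \epsilon' < \min\{\epsilon,|\xi|\}$ let $\tau'$ be the first exit time from the open $\epsilon'$-ball. Then $\tau' > t$ by right-continuity. The expected number of jumps of $X$ during $(t,\tau']$ with size in $(\xi-\epsilon',\xi+\epsilon')$ is
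\begin{align*}
F((\xi-\epsilon',\xi+\epsilon')) \, \mathbb{E}[\tau' - t] > 0.
\end{align*}
Hence there are a path and a time $s \leq \tau'$ such that $(s,r_{s-}) \in \cM$ is within distance $\epsilon'$ of $(t,h)$ and $|\Delta X_s - \xi| < \epsilon'$. As $\epsilon' \to 0$, the points $(s,r_s)$ converge to $(t,h + \xi \sigma(t,h))$, because $\sigma$ is continuous on $\cM$. Eventually they lie in $\cN$, so that $s < \tau$ and they lie in $\cM$. Therefore their limit lies in $\cM$, and by (\ref{coordinates}) its coordinate is $z + \xi e(p)$. By (\ref{small-jumps}), this proves (\ref{lines}) for a sequence of nonzero $\xi$ tending to zero. Analyticity in $\xi$ and convexity of $O$ give (\ref{lines}) in general. Differentiating at $\xi = 0$ yields $eG = S$.

Until $(s,r_s)$ leaves the $\epsilon$-ball, we have $r_s = \phi(s,Z_s)$ with $Z_s^i := f(s,T_i) - h^*(T_i)$, and
\begin{align}\label{state}
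dZ_s^i = \alpha(s,Z_s,T_i) ds + S(s,Z_{s-},T_i) dX_s.
\end{align}
We apply It\^o's formula to $G(s,Z_s,T)$. By (\ref{lines}), $G$ is affine along the lines $z + \xi e(s,z)$, so the second order term and the jump correction vanish. We obtain $df(s,T) = (\mu G) ds + (eG) dX_s$. Comparison with (\ref{intro-HJM}) and right-continuity at $s = t$ give $\mu G = \alpha$ at $p$. Integration over maturities yields (\ref{system}).
\end{proof}

We define the iterated Lie brackets $e_0 := e$ and $e_{i+1} := [\mu,e_i]$. Since $et = 0$ and $\mu t = 1$, we have $e_i t = 0$ for all $i$. If $e \mu^k B = 0$ for all $k < j$, then the identity $e_{i+1} = \mu e_i - e_i \mu$ gives, by induction on $i$,
\begin{align}\label{brackets}
e_i \mu^k B =
\begin{cases}
0, & i + k < j, \\
(-1)^i e \mu^j B, & i + k = j.
\end{cases}
\end{align}

\begin{proposition}\label{prop-criterion}
Suppose that on $I \times O$ we have
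\begin{align}\label{criterion}
e \mu^k B = 0 \quad \text{for all $k \in \N_0$.}
\end{align}
Then (\ref{HW}) holds for the solution starting at $(t_0,\phi(p_0))$.
\end{proposition}

\begin{proof}
Since $S = -\partial_T B$, we have $e \mu^k S = 0$ for all $k$. For $k=0$ this shows that the coefficients of $e$ are constant along its integral curves, which therefore are the segments $z + \xi e(t,z)$ in $O$. Hence every $\mu^k S$ is constant along these segments.

Let $\gamma$ be the integral curve of $\mu$ with $\gamma(t_0) = p_0$. We shrink $\cN$ such that $\gamma$ exists at all times occurring in $\cN$, and such that the coordinates of $\cM \cap \cN$ lie in a compact subset $C$ of $I \times O$. Fix $T > t_0$. By (\ref{state}) and It\^o's formula, for $t < \tau \wedge T$ we have
\begin{align*}
\mu^k S(t,Z_t,T) = \mu^k S(p_0,T) + \int_{t_0}^t \mu^{k+1} S(s,Z_s,T) ds, \quad k \in \N_0.
\end{align*}
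As $S$ and the flow of $\mu$ are analytic, there is a constant $A$ with $|\mu^k S(\cdot,T)| \leq A^{k+1} k!$ on $C \cap \{ t \leq T \}$. So the path $t \mapsto S(t,Z_t,T)$ is real analytic, and its derivatives at $t_0$ are the numbers $\mu^k S(p_0,T)$. The same is true for the deterministic function $\bar\sigma(t,T) := S(\gamma(t),T)$. Hence the two coincide, and by continuity they do so for all $T$ simultaneously.

By (\ref{brackets}) we have $e_k B = 0$, and thus $e_k \alpha = 0$, for all $k$. From $e_{k+1} G = \mu e_k G - e_k \alpha$ we obtain $e_k G = \mu^k S$. Therefore $\mu^k S(p_0,\cdot)$ is a linear combination of the functions $\lambda_i := \partial_i G(p_0,\cdot)$, $i = 1,\ldots,n$. By (\ref{coordinates}), its coefficients are $\mu^k S(p_0,T_i)$. It follows that
\begin{align*}
t \mapsto \bar\sigma(t,T) - \sum_{i=1}^n \bar\sigma(t,T_i) \lambda_i(T)
\end{align*}
has a vanishing Taylor series at $t_0$. This proves (\ref{HW}) with $c_i := \bar\sigma(\cdot,T_i)$.
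\end{proof}

\section{Necessary conditions for the existence of finite dimensional realizations}\label{sec-nec}

In this section, we state and prove our main result.

\begin{theorem}\label{thm-main}
Let $n \in \N$, and suppose that $\Psi$ solves no algebraic differential equation of order
\begin{align*}
N := \frac{(n+1)(n+2)}{2}.
\end{align*}
Then, for every volatility $\sigma$, every realization with $n$ factors is of Hull--White type.
\end{theorem}

\begin{remark}
The theorem concerns one manifold. Nothing is assumed about $\sigma$ away from it, or about other initial curves. In particular, under its hypothesis there is no analytic $n$-factor realization with locally random volatility, not even a time-homogeneous one which fits only finitely many parameters of the initial curve.
\end{remark}

We first record how large the class of admissible L\'evy processes is. We use H\"older's theorem \cite{Hoelder} that the Gamma function is hypertranscendental. We also use the standard fact that solutions of algebraic differential equations form a field which is closed under composition with $\exp$.

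\begin{corollary}\label{cor-generic}
If $\Psi$ is hypertranscendental, then every realization, with any number of factors, is of Hull--White type. This applies in the following cases:
\begin{enumerate}
\item $X_1$ is the logarithm of a gamma distributed random variable.
\item $X$ is the sum of an arbitrary L\'evy process $X'$, whose cumulant generating function is finite near zero, and an independent compound Poisson process with standard Gumbel jumps and intensity $c > 0$. At most one value of $c$ has to be excluded, and none if the cumulant generating function of $X'$ solves an algebraic differential equation.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm-main}. In case (1) we have $\Psi(u) = \log \Gamma(a+u) - \log \Gamma(a)$ for some $a > 0$, up to a linear term, and $F$ has a positive density on $(-\infty,0)$. In case (2) the Gumbel jumps ensure (\ref{small-jumps}), and they contribute $c(\Gamma(1-u) - 1)$ to $\Psi$. If two values of $c$, possibly including $c=0$, gave solutions of algebraic differential equations, then their difference would contradict H\"older's theorem.
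\end{proof}

\begin{remark}
For fixed $n$ the theorem also covers elementary functions $\Psi$. Let $X$ be compound Poisson with jumps from a mixture of $q$ normal distributions, whose cumulant polynomials $\pi_1,\ldots,\pi_q$ are linearly independent over $\mathbb{Q}$. The functions $\exp(\pi_l)$ are algebraically independent over $\R(u)$. As their Wronskian does not vanish, they lie in the field $\R(u,\Psi,\Psi',\ldots)$. So $\Psi$ solves no equation of order less than $q$, and Theorem \ref{thm-main} applies when $q > N$.
\end{remark}

The rest of this section is devoted to the proof of Theorem \ref{thm-main}. We use the notation of Section \ref{sec-foliations}. By Proposition \ref{prop-criterion}, it suffices to establish (\ref{criterion}). By the identity theorem, we may work with germs at $(p,T) = (p_0,t_0)$. The case $k = 0$ of (\ref{criterion}) comes from the following lemma.

\begin{lemma}\label{lemma-flow}
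Suppose that $\Psi$ is not algebraic. Let $\chi_w$ be local diffeomorphisms near $p_0$ which preserve $t$ and depend analytically on a small real parameter $w$, with $\chi_0 = {\rm id}$. Suppose that
\begin{align}\label{finite-increment}
Y(\chi_w(p),T) = Y(p,T) + \sum_{l=1}^q b_l(w,p) Y_l(p,T)
\end{align}
with analytic functions $b_l$ and $Y_l$. Then $B(\chi_w(p),T) = B(p,T)$.
\end{lemma}

\begin{proof}
Fix $p = (t,z)$. Let $E$ be the finite dimensional space of germs at $T = t$ spanned by $1$ and all $\partial_i Y(p,\cdot)$, $Y_l(p,\cdot)$ and $\partial_i Y_l(p,\cdot)$. We differentiate (\ref{finite-increment}) with respect to $p$. Since $D\chi_w$ is invertible, all first derivatives $\partial_i Y(\chi_w(p),\cdot)$ belong to $E$. By (\ref{system}), the germs $B(\chi_w(p),\cdot)$ vanish at $T = t$ and belong to $E$, and their compositions with $\Psi$ belong to $E$ as well. By Lemma \ref{lemma-algebraic} there are only finitely many such germs. Continuity in $w$ completes the proof.
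\end{proof}

By (\ref{lines}), the maps $\chi_w(t,z) = (t,z + w e(t,z))$ satisfy $Y \circ \chi_w = Y + wB$. Applying Lemma \ref{lemma-flow} and differentiating at $w = 0$, we obtain
\begin{align}\label{eB}
eB = 0 \quad \text{whenever $\Psi$ is not algebraic.}
\end{align}

From now on, $\Psi$ satisfies the hypothesis of Theorem \ref{thm-main}. We suppose that (\ref{criterion}) fails, and let $j \geq 1$ be minimal with $e \mu^j B \neq 0$. We set
\begin{align*}
\eta := e_{j-1} \quad \text{and} \quad v := \mu B.
\end{align*}
Then (\ref{brackets}) gives
\begin{align}\label{eta}
\eta t = 0, \qquad \eta B = 0, \qquad \eta v = (-1)^{j-1} e \mu^j B \neq 0.
\end{align}
In particular, neither $B$ nor $v$ vanishes identically. The next proposition is the main step.

\begin{proposition}\label{prop-transport}
We have $\eta \big( v^{-j-1} \eta v \big) = 0$.
\end{proposition}

\begin{proof}
Let $\cK$ be the fraction field of the ring of analytic germs in $p$ at $p_0$, and $\cL \supset \cK$ the fraction field of the ring of analytic germs in $(p,T)$ at $(p_0,t_0)$. Let $\cD := \cL[\partial_0,\ldots,\partial_n]$ be the ring of linear differential operators in $p$ with coefficients in $\cL$. We put
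\begin{align*}
\psi_k := \Psi^{(k)}(B) \in \cL, \qquad \tilde\mu := \mu + \psi_1 e \in \cD, \qquad L := \eta e \in \cD.
\end{align*}
The operator $L$ has coefficients in $\cK$, and $LY = \eta B = 0$. By Lemma \ref{lemma-Ore} there are an operator $P = \tilde\mu^l + \sum_{k<l} b_k \tilde\mu^k$ with $b_k \in \cL$ and an operator $Q \in \cD$ of order at most $N$ such that
\begin{align}\label{Ore}
PL = Q \tilde\mu.
\end{align}

\emph{Step 1: The elements $B,\psi_0,\ldots,\psi_N$ are algebraically independent over $\cK$.} Otherwise, after clearing denominators, they satisfy a nontrivial polynomial relation whose coefficients are analytic in $p$. Choose $p = (t,z)$ near $p_0$ such that not all of these coefficients vanish at $p$, and such that $B(p,\cdot)$ is not identically zero. As $B(p,t) = 0$, the range of $B(p,\cdot)$ contains an interval. So $\Psi$ solves an algebraic differential equation of order $N$, which is excluded.

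\emph{Step 2: Linearization.} Let $\delta : \cL \to \Omega_{\cL/\cK}$ be the universal derivation, see Lemma \ref{lemma-Kaehler}. We define
\begin{align*}
\omega_k := \delta \psi_k - \psi_{k+1} \delta B \in \Omega_{\cL/\cK}, \quad k \in \N_0.
\end{align*}
By Step 1 and Lemma \ref{lemma-Kaehler}, the elements $\delta B, \delta\psi_0,\ldots,\delta\psi_N$ are linearly independent over $\cL$, and hence so are $\omega_0,\ldots,\omega_N$. From $\partial_i \psi_k = \psi_{k+1} \partial_i B$ we get
\begin{align}\label{omega}
\partial_i \omega_k = \delta(\psi_{k+1} \partial_i B) - \psi_{k+2} (\partial_i B) \delta B - \psi_{k+1} \delta(\partial_i B) = (\partial_i B) \omega_{k+1}.
\end{align}
Since $L$, $\mu$ and $e$ have coefficients in $\cK$, and $\varrho \in \cK$, the equations (\ref{system}) yield
\begin{align*}
L \delta Y = 0 \quad \text{and} \quad \tilde\mu \, \delta Y = \delta(\varrho - \psi_0) + \psi_1 \delta B = -\omega_0.
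\end{align*}
Applying (\ref{Ore}) to $\delta Y$, we conclude that $Q \omega_0 = 0$.

\emph{Step 3: Oscillatory solutions.} Let $\zeta$ be an indeterminate, and let $\cE$ be a symbol which stands for $\exp(\zeta B)$. Let $\cS$ be the space of formal series $\sum_{k \leq k_0} a_k \zeta^k \cE$ with $k_0 \in \mathbb{Z}$ and $a_k \in \cL$. It is a left $\cD$-module under the rule
\begin{align*}
\partial_i (a \zeta^k \cE) = (\partial_i a) \zeta^k \cE + a (\partial_i B) \zeta^{k+1} \cE.
\end{align*}
By (\ref{omega}), the $\cL$-linear map $\cL[\zeta] \cE \to \Omega_{\cL/\cK}$ with $\zeta^k \cE \mapsto \omega_k$ is $\cD$-linear. By Step 2 it is injective on polynomials of degree at most $N$. Now $Q\cE$ is such a polynomial, and its image is $Q \omega_0 = 0$. Hence $Q \cE = 0$.

By (\ref{eB}) we have $\tilde\mu B = v$. So the series $U := \sum_{k \geq 1} a_k \zeta^{-k} \cE$ with
\begin{align}\label{recursion}
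a_1 := \frac{1}{v}, \qquad a_{k+1} := -\frac{\tilde\mu a_k}{v}
\end{align}
solves $\tilde\mu U = \cE$. By (\ref{Ore}) we obtain $PLU = Q\cE = 0$. The operator $P$ is injective on $\cS$, because it multiplies the leading term of a nonzero series by $v^l \zeta^l$. Therefore $LU = 0$. Since $eB = \eta B = 0$, this means that
\begin{align}\label{transport}
\eta e a_k = 0 \quad \text{for all $k \geq 1$.}
\end{align}

\emph{Step 4: The coefficient $a_j$.} We claim that for $2 \leq k \leq j$ we have
\begin{align*}
a_k = (-1)^k \frac{\mu^k B}{v^{k+1}} + R_k,
\end{align*}
where $R_k$ is a real polynomial in $v^{-1}, \mu B, \ldots, \mu^{k-1} B$. Indeed, if $k < j$ and $a_k$ is a polynomial in $v^{-1},\mu B,\ldots,\mu^k B$, then $e a_k = 0$ by the minimality of $j$. Thus (\ref{recursion}) reads $a_{k+1} = -\mu a_k / v$, and the claim follows by induction. Together with (\ref{eta}) it gives
\begin{align*}
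e a_j = (-1)^j \frac{e \mu^j B}{v^{j+1}} = -\frac{\eta v}{v^{j+1}}.
\end{align*}
For $j = 1$ the same formula follows directly from $a_1 = 1/v$. Now (\ref{transport}) with $k = j$ is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since $B(t,z,t) = 0$ and $B \neq 0$, we can write $B = (T-t)^m \tilde B$ with $m \geq 1$, where $\tilde B$ is analytic and does not vanish identically on $\{ T = t \}$. As $\mu t = 1$, we have
\begin{align*}
v = (T-t)^{m-1} \tilde v \quad \text{with} \quad \tilde v := -m \tilde B + (T-t) \mu \tilde B.
\end{align*}
By (\ref{eta}) we have $\eta \tilde B = 0$, and hence $\eta \tilde v = (T-t) \eta \mu \tilde B$. Choose $p = (t,z)$ near $p_0$ such that $\tilde B(p,t) \neq 0$ and $\eta v(p,\cdot)$ is not identically zero. Then $\eta(p) \neq 0$. The function
\begin{align*}
\kappa(T) := \frac{\eta v}{v}(p,T) = \frac{\eta \tilde v}{\tilde v}(p,T)
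\end{align*}
is analytic near $T = t$ and vanishes at $T = t$, but not identically. So it takes infinitely many values on every interval $(t,t+\epsilon)$.

Let $w \mapsto p(w)$ be the integral curve of $\eta$ with $p(0) = p$. For $T > t$ close to $t$, consider the germ at $w = 0$ of
\begin{align*}
y_T(w) := \frac{v(p(w),T)}{v(p,T)}.
\end{align*}
By Proposition \ref{prop-transport}, the quotient $y_T' / y_T^{j+1}$ is constant in $w$, with value $\kappa(T)$. Hence
\begin{align}\label{explicit}
y_T(w) = \big( 1 - j \kappa(T) w \big)^{-1/j}.
\end{align}
All Taylor coefficients of $(1-w)^{-1/j}$ are nonzero. By Vandermonde's determinant, the germs (\ref{explicit}) belonging to distinct values of $\kappa$ are linearly independent. So the $y_T$ span a space of infinite dimension.

On the other hand, choose coordinates $w_0 = w, w_1,\ldots,w_n$ around $p$ in which $\eta = \partial / \partial w$, and let $\mu^{(0)},\ldots,\mu^{(n)}$ be the coefficients of $\mu$ in these coordinates. Since $\eta B = 0$, the function $B$ and its partial derivatives do not depend on $w$. Therefore
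\begin{align*}
v(p(w),T) = \sum_{i=0}^n \mu^{(i)}(p(w)) \, \frac{\partial B}{\partial w_i}(p,T).
\end{align*}
So all $y_T$ lie in the span of the $n+1$ germs $w \mapsto \mu^{(i)}(p(w))$. This contradiction proves (\ref{criterion}), and with it the theorem.
\end{proof}

\section{Sufficient conditions for the existence of finite dimensional realizations}\label{sec-suff}

In this section, we construct realizations. Deterministic volatilities of the form (\ref{HW}) have the realization (\ref{HW-rates}) for every L\'evy process and every initial curve. This is the familiar separable case, compare \cite{RS,ER}, and it is the converse of Theorem \ref{thm-main}. We shall now show that some L\'evy processes admit realizations of a different kind.

Let $\nu < 1$ and $\gamma > 0$, and let $X$ be the subordinator without drift whose L\'evy measure is
\begin{align}\label{tempered}
F(d\xi) = \frac{\gamma}{\Gamma(1-\nu)} \xi^{-1-\nu} \exp(-\xi) d\xi, \quad \xi > 0.
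\end{align}
It is a tempered stable subordinator for $0 < \nu < 1$, a gamma process for $\nu = 0$, and a compound Poisson process with gamma distributed jumps for $\nu < 0$. We have $\Psi'(u) = \gamma (1-u)^{\nu-1}$, and we take $K = [-1,1/2]$. Let $g$ be the solution of
\begin{align}\label{ODE-g}
g'(\theta) = \int_{g(\theta)}^1 y^{\nu-1} dy, \qquad g(0) = \frac{1}{2}.
\end{align}
On $\R_+$ it is analytic and strictly increasing with limit $1$, and it satisfies
\begin{align}\label{g-second}
g'' = -g^{\nu-1} g'.
\end{align}

\begin{theorem}\label{thm-example}
Let $X$ be given by (\ref{tempered}), and let $\kappa > \beta'/2$ and $h^* \in H_\beta$. The following statements are true:
\begin{enumerate}
\item For all positive initial values, the system
\begin{align}\label{example-state}
dZ_t = \frac{dX_t}{g(\Theta_t)}, \qquad d\Theta_t = \bigg( \kappa + \frac{\gamma}{Z_t \, g(\Theta_t)^{\nu}} \bigg) dt
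\end{align}
has a unique global solution with values in $(0,\infty)^2$.
\item The curves
\begin{align}\label{example-curves}
r_t(x) = h^*(t+x) + \kappa Z_t \, g'(\Theta_t + \kappa x)
\end{align}
solve (\ref{HJMM}) for a volatility with $\sigma(t,r_t)(x) = \kappa g'(\Theta_t + \kappa x) / g(\Theta_t)$. They form a realization with two factors, which the solution never leaves.
\item This realization is not of Hull--White type, and none of its leaves is contained in a finite dimensional affine space.
\end{enumerate}
\end{theorem}

\begin{remark}
The curve $h^*$ can be used to fit any initial term structure. For $h^* = 0$ the model is time-homogeneous, has positive rates, and its bond prices are
\begin{align*}
P(t,T) = \exp \big( -Z_t \big[ g(\Theta_t + \kappa(T-t)) - g(\Theta_t) \big] \big).
\end{align*}
The factor $\Theta$ contains a clock running at a speed proportional to $1/Z$. Such a clock also appears in Lamperti's time change \cite{Lamperti} between L\'evy processes and branching processes.
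\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-example}]
The coefficients of (\ref{example-state}) are positive, and they are bounded and Lipschitz continuous on $[z_0,\infty) \times \R_+$ for every $z_0 > 0$. As $X$ is increasing, both components increase, and the first statement follows.

Put $\cU := \R_+ \times (0,\infty)^2$ and, with $x = T-t$,
\begin{align*}
G(t,z,\theta,T) := \kappa z g'(\theta + \kappa x), \qquad S(t,z,\theta,T) := \frac{\kappa g'(\theta + \kappa x)}{g(\theta)}.
\end{align*}
On $\R_+$ we have $1 \leq g^{\nu-1} \leq 2^{1-\nu}$. By (\ref{g-second}), both $g'$ and $g''$ are $O(\exp(-\theta))$. Since $2\kappa > \beta'$, the curve $g'(\theta + \kappa \bullet)$ belongs to $H_{\beta'}^0$, and it depends continuously on $\theta$. For $h = \kappa z g'(\theta + \kappa \bullet)$ we have
\begin{align*}
h(0) = \kappa z g'(\theta) \quad \text{and} \quad \int_0^\infty h(x) dx = z (1 - g(\theta)).
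\end{align*}
Both are continuous functionals on $H_\beta^0$. By (\ref{ODE-g}), their ratio is $\kappa$ times the mean value of $y^{\nu-1}$ over $[g(\theta),1]$, which is strictly decreasing in $\theta$. So $\theta$ and $z$ are continuous functions of $h$, and condition (1) of Definition \ref{def-foliation} holds. Condition (2) holds because $g''/g'$ is not constant. We define $\sigma$ on $\cM$ by condition (3), and put $\sigma := 0$ elsewhere. Then
\begin{align*}
B = 1 - \frac{g(\theta + \kappa x)}{g(\theta)} \in (-1,0] \subset K,
\end{align*}
and by (\ref{g-second}) the drift required by (\ref{intro-HJM}) is
\begin{align*}
\alpha = -S \Psi'(B) = -\frac{\kappa g'(\theta + \kappa x)}{g(\theta)} \, \gamma \bigg( \frac{g(\theta + \kappa x)}{g(\theta)} \bigg)^{\nu-1} = \frac{\gamma \kappa \, g''(\theta + \kappa x)}{g(\theta)^{\nu}}.
\end{align*}
For the forward rates of (\ref{example-curves}), the product rule and (\ref{example-state}) give
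\begin{align*}
df(t,T) = \kappa g'(\Theta_t + \kappa x) dZ_t + \kappa Z_t g''(\Theta_t + \kappa x) (d\Theta_t - \kappa dt) = S \, dX_t + \alpha \, dt.
\end{align*}
This proves the second statement.

The volatility at $x = 0$ is $\kappa g'(\Theta_t)/g(\Theta_t)$, a strictly decreasing function of $\Theta_t$. If it were deterministic until the exit from a neighborhood, then $\Theta$ would be so, and by (\ref{example-state}) also $Z$. This is impossible, because with positive probability $Z$ makes a small jump before the exit.

Finally, if a leaf were contained in a finite dimensional affine space, then the translates of $g'$ would span a finite dimensional space. So $g'$ would solve a linear differential equation with constant coefficients, and $g$ would extend to an entire function. But for $\theta < 0$ the solution of (\ref{ODE-g}) satisfies $g' \geq g'(0) > 0$. Hence it reaches $0$ at a finite negative time, where $g'' \to -\infty$ by (\ref{g-second}). This contradiction proves the third statement.
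\end{proof}

\begin{remark}
In Theorem \ref{thm-main}, analyticity cannot be replaced by smoothness, whatever the L\'evy process is. Let $b_0 \neq 0$ be a small smooth function with compact support in $(1,\infty)$, and let $b(\theta,T)$ solve $\partial_\theta b = -\Psi(b)$ with $b(0,\cdot) = b_0$. Then $b(\theta,T) = 0$ for $T \leq 1$. For $t < 1$ and $(Z,\Theta)$ near $(1,0)$, put
\begin{align*}
dZ_t = dX_t, \qquad d\Theta_t = \frac{dt}{Z_t}, \qquad f(t,T) = -Z_t \, \partial_T b(\Theta_t,T).
\end{align*}
Then $df = \partial_T \Psi(b) dt - \partial_T b \, dX_t$, which is (\ref{intro-HJM}) with the random bond volatility $b(\Theta_t,T)$. The parametrization is an immersion near $(1,0)$, because $b_0$ and $\Psi(b_0)$ are linearly independent.
\end{remark}

\section{Deterministic direction volatility}\label{sec-direction}

In this section, we consider the volatility structures which are most common in the literature, and for which a much weaker condition on $\Psi$ suffices. We say that a realization has \emph{deterministic directions} if locally in $(t,z)$ we have
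\begin{align}\label{directions}
S(t,z,T) = \sum_{l=1}^q \Phi_l(t,z) \lambda_l(t,T)
\end{align}
with analytic functions $\Phi_l$ and $\lambda_l$. This is the case if $\sigma$ takes its values in a finite dimensional subspace of $H_\beta$, as in \cite{T-affine}. The leaves are still allowed to be curved.

\begin{theorem}\label{thm-direction}
If $\Psi$ is not algebraic, then every realization with deterministic directions is of Hull--White type.
\end{theorem}

\begin{remark}
The theorem applies to gamma, variance gamma and Meixner processes, and to Merton's jump diffusion, with any number of factors. For the processes (\ref{tempered}) with $\nu = 0$ or irrational $\nu$, Theorems \ref{thm-example} and \ref{thm-direction} together show that finite dimensional models with random volatility exist, but that none of them has deterministic directions.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-direction}]
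By (\ref{eB}) we have $eB = 0$. Suppose that (\ref{criterion}) fails, and let $j \geq 1$ be minimal with $e \mu^j B \neq 0$. By (\ref{brackets}) we have $e_k B = 0$ for $k < j$, and $e_j B \neq 0$. From (\ref{system}) we get
\begin{align*}
e_{k+1} Y = \mu e_k Y - e_k \varrho + \Psi'(B) e_k B.
\end{align*}
By induction, $e_j Y - \mu^j B$ does not depend on $T$. Put $\Lambda_l(t,T) := -\int_t^T \lambda_l(t,s) ds$, so that $B = \sum_l \Phi_l \Lambda_l$. Then $e_j Y$ is a linear combination of $1$ and the functions $\partial_t^i \Lambda_l(t,T)$, $i \leq j$, with coefficients that are analytic in $p$. The local flow $\chi_w$ of $e_j$ preserves $t$, and hence these functions. Integration along the flow therefore gives a representation (\ref{finite-increment}). By Lemma \ref{lemma-flow} we have $B \circ \chi_w = B$, which contradicts $e_j B \neq 0$. So (\ref{criterion}) holds, and Proposition \ref{prop-criterion} completes the proof.
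\end{proof}

\begin{appendix}

\section{Results about power series and differential operators}\label{app}

This appendix provides the algebraic facts used in Section \ref{sec-nec}.

\begin{lemma}\label{lemma-algebraic}
Let $E$ be a finite dimensional space of convergent power series in one variable $x$. If there are infinitely many $b \in E$ with $b(0) = 0$ and $\Psi \circ b \in E$, then $\Psi$ is algebraic.
\end{lemma}

\begin{proof}
We pass to the complexification of $E$, and let $E_0$ be the subspace of all $b$ with $b(0) = 0$. Every Taylor coefficient of $\Psi \circ b$ is a polynomial function of $b \in E_0$. Since $E$ is finite dimensional, there is a linear projection $\pi : \C[[x]] \to E$ which involves only finitely many Taylor coefficients. So $\Xi(b) := \pi(\Psi \circ b)$ is a polynomial map from $E_0$ to $E$, and
\begin{align*}
\{ b \in E_0 : \Psi \circ b \in E \} = \{ b \in E_0 : \Psi \circ b = \Xi(b) \}
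\end{align*}
is an algebraic set. Being infinite, it contains an irreducible algebraic curve $C$. Let $C_0 \subset C$ be an infinite compact set, and let $\Psi$ be holomorphic on a neighborhood of the disc $\{ |u| \leq \epsilon \}$.

For a sufficiently small $x_0 \neq 0$, all $b \in C_0$ satisfy $|b(x_0)| \leq \epsilon$ and $\Psi(b(x_0)) = \Xi(b)(x_0)$. Moreover, $b \mapsto b(x_0)$ is not constant on $C$, because two fixed distinct elements of $C$ differ at all small $x_0 \neq 0$. Any two regular functions on $C$ are algebraically dependent, so there is a polynomial $R \neq 0$ with $R(b(x_0),\Xi(b)(x_0)) = 0$ for all $b \in C$. The function $b \mapsto b(x_0)$ has finite fibers on $C$, and hence takes infinitely many values on $C_0$. Thus $R(u,\Psi(u))$ has infinitely many zeros in the disc, and it vanishes identically. Taking the real or the imaginary part of $R$ gives a real relation.
\end{proof}

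In what follows, $\cK \subset \cL$ are fields of characteristic zero. We are given commuting derivations $\partial_0,\ldots,\partial_n$ of $\cL$ which map $\cK$ into itself, and $\cD = \cL[\partial_0,\ldots,\partial_n]$ is the ring of differential operators.

\begin{lemma}\label{lemma-Ore}
Let $\tilde\mu = \partial_0 + \sum_{i=1}^n m_i \partial_i$ with $m_i \in \cL$. Let $L \in \cD$ be an operator of order at most two, without constant term, which involves only $\partial_1,\ldots,\partial_n$. Then there are $l \in \N_0$, elements $b_0,\ldots,b_{l-1} \in \cL$ and $Q \in \cD$ of order at most $(n+1)(n+2)/2$ such that
\begin{align*}
\bigg( \tilde\mu^l + \sum_{k<l} b_k \tilde\mu^k \bigg) L = Q \tilde\mu.
\end{align*}
\end{lemma}

\begin{proof}
The operators of the same type as $L$ form a left vector space over $\cL$ of dimension $d = n(n+3)/2$. As the coefficient of $\partial_0$ in $\tilde\mu$ is constant, this space is stable under taking the commutator with $\tilde\mu$. Put $L_0 := L$ and $L_{k+1} := [\tilde\mu,L_k]$. Then $L_0,\ldots,L_d$ are linearly dependent, so $L_l + \sum_{k<l} b_k L_k = 0$ for some $l \leq d$. By induction, we have
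\begin{align*}
L_k = \tilde\mu^k L - Q_k \tilde\mu, \quad \text{where $Q_0 := 0$ and $Q_{k+1} := \tilde\mu Q_k + L_k$,}
\end{align*}
and $Q_k$ has order at most $k+1$. The operator $Q := Q_l + \sum_{k<l} b_k Q_k$ has the required properties, because $d + 1 = (n+1)(n+2)/2$.
\end{proof}

The module $\Omega_{\cL/\cK}$ of K\"ahler differentials is the $\cL$-vector space generated by symbols $\delta b$, $b \in \cL$, subject to the relations
\begin{align*}
\delta(b+b') = \delta b + \delta b', \qquad \delta(bb') = b \, \delta b' + b' \delta b, \qquad \delta c = 0 \quad \text{for $c \in \cK$.}
\end{align*}
The following facts are standard; compare \cite{Ax}.

\begin{lemma}\label{lemma-Kaehler}
The following statements are true:
\begin{enumerate}
\item If $b_1,\ldots,b_k \in \cL$ are algebraically independent over $\cK$, then $\delta b_1,\ldots,\delta b_k$ are linearly independent over $\cL$.
\item The rule $\partial_i (a \, \delta b) := (\partial_i a) \delta b + a \, \delta(\partial_i b)$ makes $\Omega_{\cL/\cK}$ a left $\cD$-module. If $L \in \cD$ has coefficients in $\cK$, then $L \, \delta b = \delta(Lb)$ for all $b \in \cL$.
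\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic zero, the differentials of a transcendence basis of $\cL$ over $\cK$ form a basis of $\Omega_{\cL/\cK}$, see \cite[Thm.~16.14]{Eisenbud}. This gives the first statement. The rule in the second statement respects the three defining relations, because $\partial_i$ is a derivation which preserves $\cK$. The resulting operators satisfy the Leibniz rule, and they commute on the generators $a \, \delta b$. The last assertion holds because $\delta$ is $\cK$-linear and commutes with each $\partial_i$.
\end{proof}

\end{appendix}

\end{document}
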